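# Quasibound plateau and complete late-time tail of a massive fermion around a Reissner-Nordström black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive fermion near a charged black hole relaxes through infinitely many quasibound states, whose frequencies accumulate at the mass threshold. We sum their contribution to the retarded Green's function by means of an exact monodromy identity. For every mass and charge, including the extremal case $|Q|=M$, each partial wave decays as $t^{-5/6}$ times an explicit series of chirps. At weak coupling we derive one formula that holds uniformly from the intermediate regime to $t=\infty$. The intermediate power law ends at $t\sim1/m^3M^2$ in a plateau, on which the mean intensity stays constant. The $t^{-5/6}$ tail begins only after the quasibound lifetime, which is $1/m^6M^5$ for the Schwarzschild $s$ wave. The recently proposed stage $t^{-5/6}\exp(-\eta t^{1/3})$ therefore does not describe the relaxation of the quasibound states. We show that a law of this form belongs to the opposite case, in which electric repulsion exceeds gravity.

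## I. INTRODUCTION

A black hole binds a massive fermion much as a nucleus binds an electron, except that every level leaks through the horizon. At weak coupling these quasibound states (QBSs) have hydrogenic energies and very small widths [1,2]. Chen, Yang, Bao, Wu and Zhang [3] refined the spectrum for the Reissner-Nordström (RN) black hole, and its complete fine structure has since been obtained [4]. In this work we study how an initial configuration relaxes through these levels.

The customary picture has two stages. An oscillating power law holds for $1/m\ll t\ll1/m^3M^2$ [5], and a $t^{-5/6}$ tail follows [6,7]. Reference [3] inserts a further stage, $t^{-5/6}\exp(-\eta t^{1/3})$, and attributes it to the QBSs. These analyses use matched approximations without error control. For scalars, numerical evolutions show that long-lived QBSs can dominate the signal [8].

Rigorous results are available for $t\to\infty$ at fixed parameters. Finster, Kamran, Smoller and Yau [9] proved $t^{-5/6}$ decay for Dirac partial waves on nonextremal Kerr-Newman black holes with $mM>|qQ|$. Their remainder is $O(t^{-5/6-\delta})$ with $\delta<1/30$. For a neutral scalar on nonextremal RN, Pasqualotto, Shlapentokh-Rothman and Van de Moortel [10] obtained an infinite series of chirps with remainder $O(t^{-1+\delta})$. They pointed out that the Dirac formula of Ref. [9] contains only one such term. Neither work determines when the tail sets in.

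We obtain three results.

1. The full series of chirps holds for the Dirac field on every RN black hole and for every charge, Eqs. (19) and (20). The remainder is $O(t^{-7/6})$ if $|Q|<M$ and $|qQ|\ne mM$, and $O(t^{-1+\delta})$ otherwise.
2. At weak coupling, Eq. (22) gives the threshold signal with an error that is small uniformly up to $t=\infty$. It contains the intermediate law, a plateau, the final tail and both crossovers.
3. The stretched exponential is the leading law at a repulsive threshold, Eq. (28), and is not the leading law at an attractive one.

The expansion in repeated returns to an absorbing core is familiar from quantum-defect theory [11,12], and monodromy has been used before in black-hole scattering [13]. Here the two ideas combine into an exact identity, which makes the uniform estimates possible.

Section II derives this identity. Section III applies it to the spectrum and Sec. IV to the time domain. Section V is a summary, and two appendices supply the remaining estimates.

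## II. FORMALISM

### A. Radial equation and retarded Green's function

We use Planck units and assume $m>0$ and $|Q|\le M$. Put $N^2=1-2M/r+Q^2/r^2$, $dr_*=dr/N^2$ and $b=\sqrt{1-Q^2/M^2}$. With $\psi^\pm=(\pm f-ig)/\sqrt2$ and $k=-m_\ell$, the radial system of Ref. [3] becomes $i\partial_t\psi=H\psi$ for $\psi=(f,g)^T$, where

$$H=-i\sigma_2\partial_{r_*}+N\Big(m\sigma_3+\frac kr\sigma_1\Big)+\frac{qQ}{r}\tag{1}$$

is self-adjoint on $L^2(dr_*)$. We write $\ell=|k|$. The orbital number is $l=\ell-1$ for $k<0$ and $l=\ell$ for $k>0$. At frequency $\omega$,

$$f'=-\beta f+A_+g,\quad g'=\beta g-A_-f,\qquad \beta=\frac{k}{rN},\quad A_\pm=\frac{\omega-qQ/r}{N^2}\pm\frac mN .\tag{2}$$

The Wronskian $[u,v]=f_ug_v-g_uf_v$ is constant. So is the flux $-i[\bar u,u]$ when $\omega$ is real.

For $\operatorname{Im}\omega>0$, let $h$ and $u$ be the solutions that are square integrable at the horizon and at infinity. Their fluxes are negative and positive, respectively. The ingoing solution $h$ continues holomorphically across the real axis, except at $\omega_h=qQ/M$ when $b=0$. We normalize it to flux $-1$ for real $\omega$. The kernel of $(H-\omega)^{-1}$ is

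$$\tilde{\mathbf G}_u(r,r';\omega)=\frac{u(r)h(r')^T}{[u,h]}\qquad(r>r'),\tag{3}$$

with $u$ and $h$ interchanged in the numerator for $r<r'$. The decaying solution for $|\omega|<m$ and the outgoing solution for $|\omega|>m$ are boundary values of the same $u$. There is thus only one retarded Green's function.

Throughout, $r$ and $r'$ lie in a compact set outside the horizon. The contribution of the threshold $\omega=m$ is

$$\mathbf G_+(t)=\frac1{2\pi i}\int d\omega\,\chi(\omega)\,e^{-i\omega t}\,\tilde{\mathbf G}_u(\omega+i0),\tag{4}$$

where $\chi$ is smooth, has small support and equals one near $m$. The contribution $\mathbf G_-$ of $\omega=-m$ follows from the symmetry $\psi\to\sigma_1\bar\psi$, $(k,q)\to(-k,-q)$. We call the threshold $\omega=m$ attractive or repulsive according to the sign of

$$\alpha=mM-qQ .$$

The other threshold has coupling $mM+qQ$, so at least one of the two is attractive.

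### B. The far-field solution near the threshold

Substituting $f=\sqrt{A_+}\,\phi$ in Eq. (2) gives, with $\lambda=A_+'/A_+$,

$$\frac{\phi''}{\phi}=-A_+A_-+\beta^2-\beta'+\beta\lambda-\frac{\lambda'}2+\frac{\lambda^2}4\equiv U+\frac V{r^2},\qquad U=p^2-\frac{2\kappa}r .\tag{5}$$

Here

$$p^2=m^2-\omega^2,\qquad\kappa=M(2\omega^2-m^2)-\omega qQ,\qquad\nu=\kappa/p,\tag{6}$$

so that $\kappa=m\alpha$ at $\omega=m$. The function $V$ is holomorphic and bounded for large complex $r$ and $\omega$ near $m$. The Wronskian becomes $\phi_u\phi_v'-\phi_u'\phi_v$.

We use two classical results [14]. First, for $p\ne0$ there is a unique solution $u_p$ with $\phi\sim r^\nu e^{-pr}$ in $|\arg pr|<3\pi/2$. It depends holomorphically on $p$, whose argument is unrestricted. The physical solution has $\arg p=0$ for $\omega<m$ and $\arg p=-\pi/2$ for $\omega>m$.

Second, consider a path to infinity along which $\operatorname{Re}\int\sqrt U\,dr$ increases. The recessive solution on it is $U^{-1/4}e^{-\int\sqrt U dr}(1+\varepsilon)$, where $|\varepsilon|$ and $|U^{-1/2}\varepsilon'|$ are at most $e^{\mathcal V}-1$ and

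$$\mathcal V=\int_r^\infty\Big|U^{-1/4}(U^{-1/4})''-VU^{-1/2}r^{-2}\Big|\,|dr| .$$

Take the ray $pr>0$ and put $s=|r|$. On it $U\,dr^2=|p|^2(1-2\nu/|p|s)\,ds^2$. If $\arg(-\nu)$ stays away from $\pm\pi$, then $|U|\asymp|p|^2+|\kappa|/s$ and $\operatorname{Re}(\sqrt U\,dr)\ge c|U|^{1/2}ds$. Consequently

$$\mathcal V\le C\big(|p|s+\sqrt{|\kappa|s}\,\big)^{-1}.\tag{7}$$

Normalized to one at a fixed large radius, the recessive solution is therefore $O(e^{-c\sqrt s})$, uniformly down to $p=0$.

This gives a *comparison estimate*. If two such potentials differ by $O(\delta)$ on the ray, the Wronskian of their recessive solutions at the starting point equals the integral of that difference times the two solutions. It is therefore $O(\delta)$. The two solutions then agree to $O(\delta)$ along any fixed path of continuation.

For $\alpha\neq0$ we compare with $\omega=m$. Up to normalization,

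$$u_p=w+O(|p|^2),\qquad\phi_w\sim r^{1/4}e^{i\sqrt{8m\alpha r}} .\tag{8}$$

This holds in closed subsectors of $-2\pi<\arg p<0$ if $\alpha>0$. It holds in closed subsectors of $|\arg p|<\pi$ if $\alpha<0$, with $\sqrt\alpha=i\sqrt{|\alpha|}$.

### C. Exact discontinuity of the Green's function

The range $0\le\arg p\le\pi/2$ covers a half-disc below $\omega=m$. There $u=u_p$ is the continuation of the physical solution from the left of the threshold, and $v=u_{e^{-i\pi}p}$ is its continuation from the right.

The coefficients of Eq. (2) are single valued at large $|r|$, so $\tilde v(r)=v(e^{2\pi i}r)$ is also a solution. On the ray $pr>0$, both $v$ and $e^{2\pi i\nu}\tilde v$ have $\phi\sim r^{-\nu}e^{pr}$. Their difference is recessive. Provided $[\tilde v,v]\ne0$, it follows that

$$u\propto v-e^{2\pi i\nu}\tilde v .\tag{9}$$

The vector $u/[u,h]-v/[v,h]$ has zero Wronskian with $h$ and is therefore a multiple of $h$. Taking its Wronskian with $v$ fixes the multiple:

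$$\tilde{\mathbf G}_u-\tilde{\mathbf G}_v=D\,h(r)h(r')^T,\qquad D=\frac{[v,u]}{[u,h][v,h]}=\frac{a\,e^{2\pi i\nu}}{1-\rho\,e^{2\pi i\nu}},\tag{10}$$

$$\rho=\frac{[\tilde v,h]}{[v,h]},\qquad a=\frac{[\tilde v,v]}{[v,h]^2}.\tag{11}$$

No approximation has been made.

Let $\alpha>0$. Equation (8) applies to $v$ for $|\arg p|\le2\pi/3$, so $\rho=\rho_0+O(|p|^2)$ and $a=a_0+O(|p|^2)$. The first classical result, used in the variable $\sqrt r$, shows that the asymptotic form of $w$ holds for $-2\pi<\arg r<4\pi$. Hence $\tilde w=i\bar w$.

Normalize $w$ to unit flux and write $h=c_{\rm in}\bar w+c_{\rm out}w$ at $\omega=m$. Flux conservation gives $|c_{\rm in}|^2-|c_{\rm out}|^2=1$, so $[w,h]\neq0$ and

$$\rho_0=\frac{c_{\rm out}}{ic_{\rm in}},\qquad a_0=\frac1{c_{\rm in}^2},\qquad T\equiv|a_0|=1-|\rho_0|^2\in(0,1].\tag{12}$$

The number $T$ is the probability that a fermion falling from rest at infinity is absorbed. For later use we define

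$$\tau=m\alpha^2t,\qquad\gamma=\frac{m\alpha^2T}{4\pi},\qquad\mathbf Z=\frac{a_0}{iT}\,h(r)h(r')^T\Big|_{\omega=m}.$$

## III. THE QUASIBOUND-STATE SPECTRUM

### A. Arbitrary coupling

Near an attractive threshold $\tilde{\mathbf G}_v$ has no poles, so the QBSs are the roots of $\rho\,e^{2\pi i\nu}=1$. If $\rho_0\ne0$, Rouché's theorem gives one simple root $\nu_n=n+(i/2\pi)\ln\rho_0+O(n^{-2})$ for every large $n$. Since $\omega=m-m\alpha^2/2\nu^2+O(\nu^{-4})$, the widths are

$$\Gamma_n\equiv-\operatorname{Im}\omega_n=-\frac{m\alpha^2}{4\pi n^3}\ln(1-T)+O(n^{-4}).\tag{13}$$

They have no positive lower bound. The sum over poles cannot be discarded at any time.

### B. Weak coupling, nonextremal and extremal

Let $\epsilon=mM\to0$ with $k$, $Q/M$ and $q/m$ fixed and $\alpha>0$. In this limit $o(1)$ denotes a quantity that vanishes uniformly in $n$, $\omega$ and $t$, for $r/M$ and $r'/M$ in a fixed compact set. We work in the window $|\omega-m|\le\delta_0m$, $-\pi/3\le\arg p\le2\pi/3$, with $\delta_0$ small and fixed.

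Measure $r$ in units of $L=1/(|p|+m\alpha)$. The pair $(pL,\kappa L)$ stays in a compact set that excludes the origin. Moreover $L/M\to\infty$, and Eq. (5) gives $V=l(l+1)+O(\epsilon^2+M/|r|)$.

By the comparison estimate, $v$ and $\tilde v$ converge at $|r|\asymp L$ to the corresponding Coulomb solutions. The same holds for $u$ when $|\nu|\le l+\frac12$, because the turning point then lies at bounded $|r|/L$. Appendix A shows that $h$ converges to the regular Coulomb solution $\phi=\mathcal C\,r^{l+1}(1+\dots)$. At $\omega=m$,

$$|\mathcal C|^2=\frac{(2/M)^{2\ell}}{2B^2}\begin{cases}1/(2m),&k<0,\\[2pt]2m/(2\ell+1)^2,&k>0,\end{cases}\qquad B=\begin{cases}b^\ell,&b>0,\\[2pt](2\alpha)^\ell/(2\ell-1)!!,&b=0.\end{cases}\tag{14}$$

Across the window, $\mathcal C$ and $h(r)$ vary by a relative amount $o(1)+O(|\omega-m|/m)$.

In the Coulomb problem take $\phi_u=W_{\nu,l+1/2}(2pr)$ and $\phi_v=W_{-\nu,l+1/2}(2e^{-i\pi}pr)$. The limits of these Whittaker functions at small and large $r$ give

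$$[u,h]=\frac{\mathcal C\,(2l+1)!}{(2p)^l\,\Gamma(l+1-\nu)},\qquad[v,h]=\frac{\mathcal C\,(2l+1)!}{(-2p)^l\,\Gamma(l+1+\nu)},\qquad[v,u]=-2pe^{i\pi\nu}.$$

The regular solution is single valued, so $\rho=1$. The reflection formula for $\Gamma$ yields

$$D_{\rm Coul}=\frac{2\pi i\,(2\kappa)^{2l+1}}{\mathcal C^2\,[(2l+1)!]^2}\,\frac{\Pi(\nu)}{e^{-2\pi i\nu}-1},\qquad\Pi(\nu)=\prod_{j=1}^l\Big(1-\frac{j^2}{\nu^2}\Big).$$

The Coulomb value of $[v,h]$ is nonzero throughout the window. This includes $p=0$, where it is the Wronskian of a Hankel and a Bessel function. Likewise $[u,h]\neq0$ for $|\nu|\le l+\frac12$, and $\Pi\ne0$ for $|\nu|\ge l+\frac12$. By compactness, the convergence of the solutions gives the relative estimates

$$\begin{aligned}&\rho=1+o(1),\qquad a=a_0\Pi(\nu)\,[1+o(1)],&&|\nu|\ge l+\tfrac12,\\&D=\frac{a_0\Pi(\nu)}{e^{-2\pi i\nu}-1}\Big[1+o(1)+O\Big(\frac{|\omega-m|}m\Big)\Big],&&|\nu|\le l+\tfrac12,\end{aligned}\tag{15}$$

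together with

$$T=4\pi\,\frac{\alpha^{\operatorname{sgn}k}B^2(\epsilon\alpha)^{2\ell}}{[(l+\ell)!]^2}\,[1+o(1)].\tag{16}$$

Rouché's theorem now shows that the poles in the window are exactly $\nu_n=n+o(1)$, one for each integer $n>l$.

Their imaginary parts are far smaller than this error, but they can be fixed by conjugation. Let $h^*(\omega)=\overline{h(\bar\omega)}$, so that $[h^*,h]=-i$. Expanding $u$ and $v$ in the basis $h,h^*$ gives

$$D=i\Big(\frac{[v,h^*]}{[v,h]}-\frac{[u,h^*]}{[u,h]}\Big).$$

Since $u$ is real for real $\omega<m$, the second term vanishes at $\bar\omega_n$. The first term has modulus $1+o(1)$ there, because $h$ and $h^*$ both converge to the regular solution.

On the other hand, the denominator in Eq. (10) vanishes at $\nu_n$ and has $\nu$-derivative $-2\pi i+o(1)$ nearby. Thus $|D(\bar\omega_n)|=T\,\Pi(n)[1+o(1)]/(4\pi|\operatorname{Im}\nu_n|)$. Equating the two values and using $d\omega/d\nu=m\alpha^2\nu^{-3}[1+o(1)]$, we find

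$$\Gamma_n=\gamma\,w_n\,[1+o(1)],\qquad w_n=\frac{\Pi(n)}{n^3}.\tag{17}$$

These are the known leading-order widths [1,4]. What we need below is that their relative error is uniform in $n$.

## IV. MULTISTAGE LATE-TIME BEHAVIOR

### A. The asymptotic tail at arbitrary coupling

Let $\alpha>0$. In Eq. (4), the integrand equals $\tilde{\mathbf G}_v$ for $\omega>m$ and is given by Eq. (10) for $\omega<m$. The function $\tilde{\mathbf G}_v$ is bounded and holomorphic in the lower half-disc. Where $\chi=1$, we move its contour to a smooth curve passing below $m$. Repeated integration by parts then gives

$$\mathbf G_+=\frac1{2\pi i}\int_{-\infty}^md\omega\,\chi\,e^{-i\omega t}D\,hh^T+O(t^{-\infty}).\tag{18}$$

On a small enough support $|\rho|<1$, so $D$ is a geometric series in $e^{2\pi i\nu}$. Put $\omega=m-m\alpha^2/2z^2$, so that $\nu=z+O(1/z)$. The $j$th term of $\chi Dhh^T$ is $\mathbf g_j(z)e^{2\pi ijz}$, where

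$$\mathbf g_j=\chi\,a\,\rho^{j-1}e^{2\pi ij(\nu-z)}hh^T .$$

By Eq. (8) and Cauchy's estimates, the $n$th derivative of $\mathbf g_j-iT\rho_0^{j-1}\mathbf Z$ is bounded by $C_n\varrho^jz^{-1-n}$ for all $n\geq0$, with a fixed $\varrho<1$.

Set $z=z_js$, with $z_j=(\tau/2\pi j)^{1/3}$ and $\Lambda_j=2\pi jz_j$. The $j$th integral becomes

$$\frac{m\alpha^2e^{-imt}}{2\pi i\,z_j^2}\int_0^\infty\frac{ds}{s^3}\,\mathbf g_j(z_js)\,\exp\Big[i\Lambda_j\Big(s+\frac1{2s^2}\Big)\Big].$$

The only stationary point is $s=1$, where the phase function has value $3/2$ and second derivative $3$. Away from it, each integration by parts gains a factor $1/\Lambda_j$ and improves the convergence at both ends. The stationary-phase error is $O(j^C\varrho^j\tau^{-7/6})$, which is summable in $j$. Hence

$$\boxed{\mathbf G_+=2\gamma\,\mathbf Z\,\sqrt{\frac{2\pi}3}\,\frac{e^{-imt+i\pi/4}}{\tau^{5/6}}\sum_{j=1}^\infty(2\pi j)^{1/3}\rho_0^{\,j-1}e^{\frac{3i}2(2\pi j)^{2/3}\tau^{1/3}}+O(t^{-7/6}).}\tag{19}$$

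Appendix B treats the remaining frequencies. For smooth initial data of compact support and any $\delta>0$, it gives

$$\psi(t)=\sum_{\rm attractive}\int dr_*'\,\mathbf G_\pm(t)\,\psi_0+\begin{cases}O(t^{-\infty}),&|Q|<M\text{ and }|qQ|\ne mM,\\O(t^{-1+\delta}),&\text{otherwise}.\end{cases}\tag{20}$$

To measure the size of an oscillating signal, define $\langle X\rangle_t=\int\vartheta(s)X(ts)\,ds$. Here $\vartheta\ge0$ is smooth, is supported in $[1,2]$ and has unit integral. Products of different chirps average to zero as $t\to\infty$. In the Frobenius norm,

$$\langle\|\mathbf G_+\|^2\rangle_t\sim4\gamma^2\|\mathbf Z\|^2\,\frac{(2\pi)^{5/3}}3\,\langle\tau^{-5/3}\rangle_t\sum_{j\ge1}j^{2/3}(1-T)^{j-1}.\tag{21}$$

The rate $t^{-5/6}$ is therefore attained whenever $\int h^T\psi_0\,dr_*\ne0$ at an attractive threshold. For small $T$ the sum is approximately $\Gamma(\frac53)T^{-5/3}$. Keeping only the first chirp then underestimates the amplitude by a factor of order $T^{-5/6}$.

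### B. A formula uniform in time at weak coupling

We return to the limit of Sec. III B. Take $\chi$ to be a fixed function of $\omega/m$, and let $t\ge\epsilon^{-\delta}/m$ for some fixed $\delta>0$.

Lower the contour in Eq. (18) so that it reaches the line $\omega=m-im\alpha^2y$ at a depth of order $m$ and then follows this line up to $m$. The deformation crosses all the poles. It is justified at the threshold because $D$ is bounded on the shrinking arcs $|\nu|=n+\frac12$.

On the parts of the contours with $|\omega-m|\asymp m$, the integrands are bounded by a power of $1/\epsilon$ in units $M=1$. This follows from the Wronskians above and Gronwall's inequality in $\ln r$. By Cauchy's estimates and integration by parts, these parts and the term $\tilde{\mathbf G}_v$ contribute $O(\epsilon^{-C}(mt)^{-K})$ for every $K$. For $K$ large this is smaller than the errors retained below.

By Eq. (15), the $n$th pole contributes $2\gamma w_n[\mathbf Z+o(1)\|\mathbf Z\|]e^{-i\omega_nt}$. On the vertical line, $\nu=\nu_y[1+O(\alpha^2y)]$ with $\nu_y=e^{-i\pi/4}/\sqrt{2y}$. Therefore

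$$\boxed{\begin{gathered}\mathbf G_+=2\gamma\,e^{-imt}\big[\mathcal F(t)\,\mathbf Z+\mathbf E\big],\\ \mathcal F=\sum_{n>l}w_ne^{-i(\omega_n-m)t}+i\int_0^\infty dy\,\frac{\Pi(\nu_y)\,e^{-y\tau}}{e^{-2\pi i\nu_y}-1}.\end{gathered}}\tag{22}$$

The error satisfies

$$\begin{aligned}\|\mathbf E\|&\le o(1)\|\mathbf Z\|\big[\tau^{-l-3/2}+(1+\gamma t)^{-2/3}\big],\\ \langle\|\mathbf E\|^2\rangle_t&\le o(1)\|\mathbf Z\|^2\big[\tau^{-2l-3}+(1+\gamma t)^{-5/3}\big].\end{aligned}\tag{23}$$

To prove the first bound, note that the integrand in Eq. (22) has modulus comparable to $(1+y^{l+1/2})e^{-y\tau}$. Its relative error is $o(1)+O(\alpha^2y)$. The cut integral is thus $O(\tau^{-1}+\tau^{-l-3/2})$, and its error is smaller by a factor $o(1)+O(1/mt)$. For the poles, Eq. (17) gives $\sum_nw_ne^{-\Gamma_nt}\le C(1+\gamma t)^{-2/3}$.

The second bound follows from the first when $\tau\le1$. For $\tau\ge1$ we use the fact that, whenever $|c_n|\le w_n$,

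$$\Big\langle\Big|\sum_nc_ne^{-i\omega_nt}\Big|^2\Big\rangle_t=\sum_n|c_n|^2\langle e^{-2\Gamma_nt}\rangle_t+O\big(\tau^{-1}(1+\gamma t)^{-2/3}\big).\tag{24}$$

Indeed, two integrations by parts bound the $(n,n')$ cross term by

$$Cw_nw_{n'}e^{-\Gamma_nt}\big(1+t\,|\operatorname{Re}(\omega_n-\omega_{n'})|\big)^{-2}.$$

The weight $w_{n'}$ is at most a constant times either adjacent level spacing divided by $m\alpha^2$. Comparison with an integral therefore bounds the sum over $n'\neq n$ by $Cw_ne^{-\Gamma_nt}/\tau$. Summing over $n$ proves Eq. (24).

The diagonal sum in Eq. (24) is $O((1+\gamma t)^{-5/3})$, and the remainder is smaller by a factor $O(1/\tau+T)$. We apply this to the errors in the residues. For the cut we use $\tau^{-2}\le C(1+\gamma t)^{-5/3}$. This proves the second bound.

### C. Intermediate law, plateau and final tail

For $\tau\to0$ the cut dominates. Its integrand at large $y$ gives

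$$\mathcal F\simeq\frac{2^{l-1/2}(l!)^2\,\Gamma(l+\frac32)}{\pi}\,(i\tau)^{-l-3/2}.\tag{25}$$

This is the intermediate law of Refs. [3,5] at leading order in $\epsilon$. For $\tau$ of order one, the pole sum tends to $\sum_nw_ne^{i\tau/2n^2}$, and Eq. (22) is a crossover function that depends only on $l$ and $\tau$.

For $\tau\to\infty$ the cut is negligible, because $\tau^{-2}(1+\gamma t)^{5/3}\to0$. Define

$$\mathcal I(s)=\sum_{n>l}w_n^2\,e^{-sw_n}.$$

Comparison with an integral gives $\mathcal I\asymp(1+s)^{-5/3}$ and $|\mathcal I'|\asymp(1+s)^{-8/3}$. The relative errors in Eq. (17) therefore change $\mathcal I$ only by a relative $o(1)$. Equations (22)–(24) yield

$$\boxed{\langle\|\mathbf G_+\|^2\rangle_t=4\gamma^2\|\mathbf Z\|^2\,\langle\mathcal I(2\gamma t)\rangle_t\,[1+o(1)].}\tag{26}$$

This holds as $\epsilon\to0$ and $\tau\to\infty$, with no relation required between the two limits.

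For $\gamma t\ll1$ the mean intensity is constant. For an $s$ wave, $\mathcal I(0)=\sum_nn^{-6}=\pi^6/945$. For $\gamma t\gg1$ we have $\mathcal I(s)\simeq\frac13\Gamma(\frac53)s^{-5/3}$. This reproduces the small-$T$ limit of Eq. (21), which was derived without summing over poles.

| Stage | Time range | Root-mean-square size of $\mathcal F$ |
|---|---|---|
| Intermediate | $\epsilon^{-\delta}/m\le t\ll1/m\alpha^2$ | $\tau^{-l-3/2}$ |
| Plateau | $1/m\alpha^2\ll t\ll1/\gamma$ | constant |
| Final tail | $t\gg1/\gamma$ | $(\gamma t)^{-5/6}$ |

The plateau spans a factor $4\pi/T$ in time. For the Schwarzschild $s$ wave, $\gamma\simeq m^6M^5$ and this factor is $(mM)^{-3}$. For the extremal $s$ wave, $\gamma\simeq4m\epsilon^2\alpha^5$ and the plateau is longer still.

### D. Where the stretched exponential occurs

Reference [3] drops the poles and finds a stretched-exponential cut contribution for $\tau\gg1$. Equation (26) excludes such a stage at weak coupling, since the mean intensity does not decrease for $1\ll\tau\ll1/T$.

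Equation (10) locates the discrepancy at any coupling with $\alpha>0$ and $\rho_0\ne0$. On the vertical cut, $e^{2\pi i\nu}\to\infty$ and $D\to-a_0/\rho_0$. The cut alone therefore gives

$$\mathbf G_{\rm cut}\sim-\frac{a_0}{2\pi\rho_0}\,\frac{e^{-imt}}{t}\,hh^T .\tag{27}$$

The discontinuity does not vanish at the threshold because the two sides tend to different solutions, $\tilde w$ and $w$. The exponential $e^{-2\pi i\nu}$ retained in Ref. [3] is only a correction to this term. The cut is in turn smaller than the pole sum, which supplies the whole leading term of Eq. (19).

Now let $\alpha<0$. Equation (8) applies to $u$ for $0\le\arg p\le\pi/2$ and to $v$ when $\arg p$ is also bounded away from zero. The solution $w$ is real and decaying, so $[w,h]\ne0$. The solution $\tilde w$ grows, so $a_0\ne0$. No poles accumulate at the threshold.

We place the cut along $z=|z|e^{2\pi i/3}$, where $e^{2\pi i\nu}$ is exponentially small. Up to $O(t^{-\infty})$ from the cutoff, $\mathbf G_+$ equals the integral of $e^{-i\omega t}Dhh^T/2\pi i$ along a short segment of this cut. Apart from $e^{-imt}$, the exponent in the integrand is

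$$ie^{2\pi i/3}\Big(\frac{\tau}{2|z|^2}+2\pi|z|\Big).$$

Laplace's method at $|z|=(\tau/2\pi)^{1/3}$ gives

$$\mathbf G_{\rm cut}\sim c\,hh^T\,t^{-5/6}e^{-\eta t^{1/3}}e^{-i(mt+\eta t^{1/3}/\sqrt3)},\qquad\eta=\frac{3\sqrt3}4\,(4\pi^2m\alpha^2)^{1/3},\tag{28}$$

with $c\ne0$. This is the functional form proposed in Ref. [3], but it arises when $qQ>mM$. The opposite threshold is then attractive and dominates the field.

## V. SUMMARY

We have determined the late-time evolution of each partial wave of a massive Dirac field outside an RN black hole. An exact identity for the discontinuity of the Green's function gives the full $t^{-5/6}$ series for all charges, including extremality. At weak coupling the same identity gives a description that is uniform in time. The quasibound states halt the decay at $t\sim1/m\alpha^2$ and release it at $t\sim1/\gamma$.

The results concern a fixed partial wave at finite distance outside the horizon. The uniform formula concerns one attractive threshold, and we have not given a rate for its $o(1)$ error. We make no numerical comparison with the far late-time simulations of Ref. [3], which were performed at $mM=0.4$.

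## APPENDIX A: THE INGOING SOLUTION AT WEAK COUPLING

Set $M=1$, $\zeta=r-1+rN$ and $\mathcal A_\pm=rNA_\pm$, so that $\zeta\partial_\zeta=rN\partial_r$. Let $\zeta^\ell X$ denote $f$ if $k<0$ and $g$ if $k>0$. Let $\zeta^\ell Y$ denote the other component. Equation (2) becomes

$$\zeta\partial_\zeta X=\pm\mathcal A_\pm Y,\qquad\zeta\partial_\zeta Y=-2\ell Y\mp\mathcal A_\mp X,\tag{A1}$$

with the upper signs for $k<0$. We first find $X_1$, the value of $X$ at $r=3$.

For $b>0$, the coefficients approach their horizon values exponentially in $r_*$. The Volterra equation for $h$ then shows that it is holomorphic in $(\omega,m,q)$ near zero. Its limit is the static solution $2^{-1/2}\big((\zeta/b)^{-k},-i(\zeta/b)^k\big)$. Thus $|X_1|\to2^{-1/2}b^{-\ell}$.

For $b=0$, put $\hat\omega=\omega-qQ$ and $y=2\hat\omega/\zeta$. Then $\mathcal A_\pm=y+O(\epsilon)$ for $r\le3$. In the limit $\epsilon\to0$ at fixed $y$, the component $F=\zeta^\ell X$ obeys $F_{yy}=[\ell(\ell+1)/y^2-1]F$. Up to a phase, it is the Riccati-Hankel function asymptotic to $2^{-1/2}e^{iy}$. At small $y$ it behaves as $2^{-1/2}(2\ell-1)!!\,y^{-\ell}$.

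Between $\zeta=\Lambda\epsilon$ and $r=3$ we have $\int|\mathcal A_\pm|\,d\zeta/\zeta=O(1/\Lambda)$. By Eq. (A1), $X$ changes there by a relative amount $O(1/\Lambda)$, and $Y/X\to0$ at $r=3$. Letting $\epsilon\to0$ and then $\Lambda\to\infty$ gives, up to a constant phase,

$$X_1=2^{-1/2}(2\ell-1)!!\,(2\hat\omega)^{-\ell}\,[1+o(1)].$$

In both cases $Y=O(X_1)$ at $r=3$, and $|X_1|=2^{-1/2}B^{-1}[1+o(1)]$ at $\omega=m$.

For $3\le r,r'\le L$ we have $\mathcal A_\pm=(\omega\pm m)r+O(\epsilon)$. It follows that $|\mathcal A_+(r)\mathcal A_-(r')|\le C\max(r,r')/L$. Solve the second equation in (A1) for $Y$ and insert the result in the first. The initial value of $Y$ contributes $O(\epsilon X_1)$, since $\int r^{-2\ell}dr$ converges. Gronwall's inequality gives

$$X=X_1\,[1+O(\epsilon+r/L)].$$

For $k>0$, the second equation also gives $Y=(\omega+m)rX_1[1+o(1)+O(r/L)]/(2\ell+1)$ at $r\asymp L$.

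Since $\zeta\simeq2r$, we conclude that $\phi=\mathcal C\,r^{l+1}[1+o(1)+O(x)]$ at fixed small $x=r/L$. Here $\mathcal C=2^\ell X_1(\omega+m)^{-1/2}$ for $k<0$, and $\mathcal C=2^\ell X_1(\omega+m)^{1/2}/(2\ell+1)$ for $k>0$.

The rescaled solutions $\phi/\mathcal CL^{l+1}$ are bounded on compact $x$-intervals and satisfy convergent equations. Every subsequential limit solves the Coulomb equation and equals $x^{l+1}[1+O(x)]$. It is therefore the regular solution, which proves Eq. (14).

## APPENDIX B: THE REMAINING FREQUENCIES

*Regular frequencies.* Away from $\pm m$, and from $\omega_h$ if $b=0$, both $u$ and $h$ are holomorphic near the real axis. The flux of $u$ is nonnegative and that of $h$ is $-1$, so $[u,h]\ne0$. Compact sets of such frequencies contribute $O(t^{-\infty})$. Repulsive thresholds do so as well, by Sec. IV D.

*High frequencies.* The ratio $\xi=(f+ig)/(f-ig)$ obeys $\partial_{r_*}\xi=-2i\omega\xi+O(1+|\xi|^2)$, with coefficients holomorphic in sectors about $r_*=\pm\infty$. Let $|\operatorname{Im}\omega|\le1$ and $|\operatorname{Re}\omega|$ be large.

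Inward integration along a ray of direction $e^{i(\pi/4)\operatorname{sgn}\operatorname{Re}\omega}$ is a contraction with rate of order $|\omega|$. It gives $\xi_u=O(1/\omega)$. One integration by parts preserves this bound on compact real intervals. In the same way $1/\xi_h=O(1/\omega)$. Hence $\tilde{\mathbf G}_u$ is holomorphic and bounded in these strips.

The identity

$$\tilde{\mathbf G}_u\psi_0=-\sum_{j<n}\omega^{-j-1}H^j\psi_0+\omega^{-n}\tilde{\mathbf G}_uH^n\psi_0$$

and Cauchy's estimates give $\partial_\omega^j(\tilde{\mathbf G}_u\psi_0)=O(|\omega|^{-1-j})$. These frequencies also contribute $O(t^{-\infty})$.

*Critical frequencies.* Up to conjugation, two cases remain. Put $\Delta=|\omega-\omega_0|$.

- At infinity, $\alpha=0$ and $\omega_0=m$. Set $s=r$, $L=1/|p|$ and $\mathbf y=s^{-1/2}(\phi,s\phi')^T$. Define $\sigma^2=(k+\frac12)^2-m^2(M^2-Q^2)$.
- At the horizon, $b=0$ and $\omega_0=\omega_h$. Set $s=M^2/(r-M)$, $L=1/\Delta$ and $\mathbf y=(f,g)^T$. Define $\sigma^2=k^2+(m^2-q^2)M^2$.

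In both cases, for $s\lesssim L$,

$$s\,\partial_s\mathbf y=\big[\mathbf B+O(1/s)+O(s/L)\big]\mathbf y,\tag{B1}$$

where $\mathbf B$ is a real constant matrix with eigenvalues $\pm\sigma$. We consider complex discs of radius $c\Delta$ about real frequencies. As $\Delta\to0$, the retarded solution converges at fixed $x=s/L$, uniformly on these discs. Its limit at infinity is $\phi\propto\sqrt x\,K_\sigma(pLx)$. At the horizon the limit has nonzero flux for real $\omega$.

Suppose $\sigma>0$. Neither limit is proportional to the solution behaving as $x^\sigma$, which is real for real $\omega$. Let $\xi$ now be the ratio of the $+\sigma$ and $-\sigma$ components of $\mathbf y$. Then $|\xi|<1$ at a fixed small $x$. By Eq. (B1),

$$s\,\partial_s\xi=2\sigma\xi+O(1/s+s/L)(1+|\xi|^2),$$

so $|\xi|\le1$ persists as $s$ decreases to a fixed large value. The direction of the retarded solution therefore tends to that of the real recessive solution at $\omega_0$.

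Suppose instead $\sigma^2\le0$. The error terms in Eq. (B1) are uniformly integrable in $\ln s$. The transfer matrix from $L$ to a fixed $s$, and its inverse, are thus $O(L^\delta)$ for every $\delta>0$. By Cauchy's estimate, and after renaming $\delta$, the direction of the solution is nearly constant on discs of radius $c\Delta^{1+\delta}$.

Unless $b=0$ and $|q|\le m$, the other end is regular and its solution carries nonzero flux. The directions of $u$ and $h$ then stay apart. In the excluded case every critical end has $\sigma>0$, and at $\omega=\omega_h$ real solutions obey

$$rN\,\partial_r(fg)=r\big[(m+\omega_h)g^2+(m-\omega_h)f^2\big]\ge0 .$$

For a solution recessive at both ends, $fg$ tends to zero at both, so the right side vanishes identically. For $|q|<m$ the solution is then zero. For $|q|=m$ one component vanishes and the other is $(r-M)^{\mp k}$, which is recessive at only one end. The two directions again stay apart.

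This argument also excludes an eigenvalue at $\omega_h$ for $|q|\le m$, as found in Ref. [15]. For $|q|>m$ no solution at $\omega_h$ is square integrable at infinity. At every other frequency none is square integrable at the horizon. Thus $H$ has no eigenvalues and has a locally bounded spectral density, which justifies integrating along the real axis.

Near a critical frequency we have shown that $\tilde{\mathbf G}_u=O(1)$ and $\partial_\omega\tilde{\mathbf G}_u=O(\Delta^{-1-\delta})$. The region $\Delta<1/t$ contributes $O(1/t)$. One integration by parts bounds the rest by $O(t^{-1+\delta})$. This completes the proof of Eq. (20).

## REFERENCES

[1] I. M. Ternov, A. B. Gaina and G. A. Chizhov, Sov. Phys. J. **23**, 695 (1980).

[2] S. R. Dolan and D. Dempsey, Class. Quantum Grav. **32**, 184001 (2015).

[3] G.-S. Chen, C.-B. Yang, S.-S. Bao, Y.-L. Wu and H. Zhang, arXiv:2607.08258.

[4] C.-B. Yang, G.-S. Chen, S.-S. Bao, Y.-L. Wu and H. Zhang, arXiv:2612.46674.

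[5] S. Hod and T. Piran, Phys. Rev. D **58**, 044018 (1998).

[6] H. Koyama and A. Tomimatsu, Phys. Rev. D **63**, 064032 (2001); **64**, 044014 (2001).

[7] J. Jing, arXiv:gr-qc/0408090.

[8] J. Barranco *et al.*, Phys. Rev. D **89**, 083006 (2014).

[9] F. Finster, N. Kamran, J. Smoller and S.-T. Yau, Commun. Math. Phys. **230**, 201 (2002).

[10] F. Pasqualotto, Y. Shlapentokh-Rothman and M. Van de Moortel, arXiv:2303.17767.

[11] M. J. Seaton, Rep. Prog. Phys. **46**, 167 (1983).

[12] G. Alber and P. Zoller, Phys. Rep. **199**, 231 (1991).

[13] A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, Class. Quantum Grav. **30**, 165005 (2013).

[14] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 7, Sec. 2, and Chap. 6, Sec. 11.

[15] F. Finster, J. Smoller and S.-T. Yau, J. Math. Phys. **41**, 2173 (2000).
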